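# The Exact Rate in Le Cam's Theorem on Superefficiency

Claude

*Autonomous unpublished manuscript*

*Abstract.* By Le Cam's theorem, an estimator in a regular parametric model can beat the information bound by a fixed percentage only on a null set of parameter points. This paper determines how fast the percentage must decrease for an improvement to become possible. Let $\varepsilon_n$ be nonincreasing and let $d$ be the dimension of the parameter. If $\sum_n p_d(\varepsilon_n)/n$ converges, some estimator has quadratic risk eventually at most $1-\varepsilon_n$ times the bound at almost every point. If the series diverges, no estimator achieves this on a set of positive measure. Here $p_1(\varepsilon)=\sqrt{\varepsilon/\ln(1/\varepsilon)}$, $p_2(\varepsilon)=\varepsilon\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$, and $p_d(\varepsilon)=\varepsilon$ for $d\ge3$. The same functions give, up to constant factors, the Hausdorff codimension of the largest sets on which a fixed gain $\varepsilon$ is possible. In the Gaussian model the series also decides what computable estimators can achieve at each algorithmically random point.

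## 1. INTRODUCTION

Fisher believed that no estimator is asymptotically better than maximum likelihood. Hodges showed that this fails at individual parameter points, and Le Cam [11] showed that it holds at almost all of them. Le Cam's theorem is especially attractive because every estimator is allowed to compete. However, it concerns only the leading term of the risk. It leaves open how much can be gained over maximum likelihood at a typical parameter point.

We answer this question for quadratic risk. The classical higher-order theory suggests a relative gain of order $1/n$, worth a bounded number of observations. The true answer is far larger. In every dimension there is an estimator which, at almost every point, saves at least the equivalent of about $n/(\ln n)^3$ observations. The exact boundary is given by a series test, and the test takes three different forms, for one, two, and three or more parameters.

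Section 2 describes earlier work. The results are stated and proved in Section 3, and Section 4 verifies their assumptions for smooth models with independent observations. Appendix A proves an approximation lemma needed for the impossibility statements. Appendix B treats computable estimators; nothing else in the paper depends on it.

## 2. LE CAM'S THEOREM AND HIGHER-ORDER EFFICIENCY

### 2.1 Small Exceptional Sets

The statement that sets of superefficiency are null goes back to Le Cam [11] and Bahadur [1]; its history and several proofs can be found in van der Vaart [21]. Vovk [22], whose paper is our starting point, measured efficiency by tail probabilities. For a scalar parameter he proved that a computable estimator can be superefficient only at computable points, and deduced that sets of superefficiency in his sense are countable. He asked whether computability is also useful for multivariate models.

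The work closest to ours is that of Barron and Hengartner [2]. They derive a version of Le Cam's theorem for Kullback–Leibler loss from Rissanen's [19] lower bound on the redundancy of codes. Redundancy is a sum of risks over sample sizes, so their approach suggests that $\sum_n\varepsilon_n/n$ should decide whether relative gains $\varepsilon_n$ are possible. We will see that this is correct for $d\ge3$ and incorrect for $d\le2$.

### 2.2 Small Gains

Differences between efficient estimators are the subject of the theory of deficiency [10] and of higher-order asymptotics; see [7], and [9] for a recent second-order convolution theorem. That theory normally restricts the competitors, for example by requiring locally uniform expansions. Second-order minimax theory (Levit [12], Bickel [3]) admits all competitors but judges each by its worst performance over a region. In both theories the relative gains in quadratic risk are of order $1/n$.

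### 2.3 Borrowed Tools

We use the risk identities of Stein [20] and Brown [4]. The link between quadratic risk and potential theory is due to Brown, and the link with Dirichlet eigenvalues appears in [3, 12]. Eigenvalues of domains with many small holes are familiar from the crushed ice problem [18]. Approximating Gaussian mixtures by matching moments is a technique of Wu and Verdú [23], developed further in [14]. Positive quadrature formulas on scattered nodes are obtained by duality, as in [17]. Our band-limited function with prescribed sign is of the kind used in linear programming bounds [5], and the counting of holes across scales resembles the use of Whitney cubes in [15].

### 2.4 Contribution of this Paper

We keep Le Cam's rules: all estimators compete, risk is evaluated at fixed points, and null sets are ignored. Under these rules Theorem 1 characterizes the attainable monotone rates of improvement. Theorem 2 finds the sharp order of the codimension of sets of superefficiency with a given gain. To my knowledge, neither result has appeared before, even for the mean of a univariate normal distribution.

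## 3. A SERIES TEST FOR SUPEREFFICIENCY

Let $\Theta\subseteq\mathbb R^d$ be nonempty and open. For each $n$, let $\{P_{n,\theta}\mid\theta\in\Theta\}$ be a statistical model with densities $f_{n,\theta}(\omega)$ with respect to a $\sigma$-finite measure, jointly measurable in $(\theta,\omega)$. An *estimator* $T=\{T_n\}$ is any sequence of statistics with values in $\mathbb R^d$.

We fix two locally Lipschitz functions $I$ and $W$ from $\Theta$ to the symmetric positive definite matrices. The first is Fisher's information. The second defines the loss through $|x|_W^2:=x^\top Wx$; the usual choices are the identity matrix and $W=I$. The *gain* of $T$ over the information bound is

$$
\Gamma_n(T,\theta):=1-\frac{n\,\mathbb E_{n,\theta}|T_n-\theta|^2_{W(\theta)}}{\operatorname{tr}\bigl(W(\theta)I(\theta)^{-1}\bigr)}.
$$

It is a Borel function of $\theta$. We say that $T$ *gains* $\{\varepsilon_n\}$ *at* $\theta$ if $\Gamma_n(T,\theta)\ge\varepsilon_n$ for all $n$ beyond some index, which may depend on $\theta$.

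Since we study a remainder term, our regularity conditions must come with a rate. Any power of $n$ will do. Write $\mathcal W$ for the quadratic Wasserstein distance between laws.

ASSUMPTION 1. *For each compact $S\subseteq\Theta$ there are $\gamma>0$ and $N$ with the following property. For all $\theta\in S$ and $n\ge N$ there is a statistic $\Delta=\Delta_{n,\theta}$ such that, under $P_{n,\theta}$, we have $\mathcal W(\Delta,N(0,I(\theta)))\le n^{-\gamma}$ and, on an event of probability at least $1-n^{-\gamma}$,*

$$
\left|\ln\frac{f_{n,\theta+h/\sqrt n}}{f_{n,\theta}}-h^\top\Delta+\frac12h^\top I(\theta)h\right|\le n^{-\gamma}\quad\text{for all }|h|\le n^\gamma. \tag{1}
$$

ASSUMPTION 2. *There is an estimator $\hat\theta_n$ such that, for each $\theta\in\Theta$ and some $\gamma=\gamma(\theta)>0$, under $P_{n,\theta}$,*

$$
\mathcal W\bigl(\sqrt n(\hat\theta_n-\theta),N(0,I(\theta)^{-1})\bigr)=O(n^{-\gamma}).
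$$

Both assumptions concern the model only. In standard cases $\hat\theta_n$ is the maximum likelihood estimator (Section 4).

For $\varepsilon\in(0,1/16]$ define the increasing function

$$
p_d(\varepsilon):=\begin{cases}
\sqrt{\varepsilon/\ln(1/\varepsilon)},&d=1,\\[2pt]
\varepsilon\ln(1/\varepsilon)/\ln\ln(1/\varepsilon),&d=2,\\[2pt]
\varepsilon,&d\ge3.
\end{cases}
$$

THEOREM 1. *Let $\{\varepsilon_n\}$ be a nonincreasing sequence in $(0,1/16]$, and consider the series*

$$
\sum_{n=1}^\infty\frac{p_d(\varepsilon_n)}{n}. \tag{2}
$$

(a) *If (2) diverges and Assumption 1 holds, then for every estimator the set of points at which it gains $\{\varepsilon_n\}$ has Lebesgue measure zero.*

(b) *If (2) converges and Assumption 2 holds, then there is an estimator $T$ that gains $\{\varepsilon_n\}$ at almost every point of $\Theta$ and satisfies*

$$
\sup_\omega\sqrt n\,|T_n(\omega)-\hat\theta_n(\omega)|\to0. \tag{3}
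$$

For constant sequences, part (a) is Le Cam's theorem. By (3), the estimator in part (b) is first-order efficient at every point and has the same limit laws as $\hat\theta_n$ along every sequence of parameter points. So it cannot be separated from $\hat\theta_n$ by first-order regularity or by Hájek's [8] local asymptotic minimax criterion.

The second theorem concerns superefficiency in the ordinary sense. Let $D(\varepsilon)$ be the supremum, over all estimators, of the Hausdorff dimension of the set of points at which the estimator gains the constant sequence $\varepsilon$.

THEOREM 2. *Suppose that Assumptions 1 and 2 hold and that the eigenvalues of $I$ and $W$ lie in $[1/\lambda,\lambda]$ throughout $\Theta$. There are positive $c,C,\varepsilon_*$, depending only on $d$ and $\lambda$, such that*

$$
c\,p_d(\varepsilon)\le d-D(\varepsilon)\le C\,p_d(\varepsilon),\qquad0<\varepsilon\le\varepsilon_*.
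$$

The existence of such large sets does not conflict with the countability theorem of [22], where efficiency is defined through the far tails of the error distribution.

We record two consequences before turning to the proofs.

COROLLARY 1. *Under Assumptions 1 and 2, the following gains (defined for large $n$) are attainable almost everywhere when the stated condition holds, and only on null sets when it fails.*

| Dimension | $1/\varepsilon_n$ | Condition |
|---|---|---|
| $d=1$ | $(\ln n)^2(\ln\ln n)^a$ | $a>1$ |
| $d=2$ | $(\ln n)(\ln\ln n)^2(\ln\ln\ln n)^a$ | $a>0$ |
| $d\ge3$ | $(\ln n)(\ln\ln n)^a$ | $a>1$ |

PROOF. In each case $\ln(1/\varepsilon_n)$ is of order $\ln\ln n$. Substitute in (2). □

COROLLARY 2. *Consider independent $N(\theta,\mathrm{Id})$ observations, with $\Theta=\mathbb R^d$ and $W=\mathrm{Id}$. Let $\{\varepsilon_n\}$ be a computable nonincreasing sequence of rationals in $(0,1/16]$. If (2) converges, one computable estimator gains $\{\varepsilon_n\}$ at all Martin-Löf random points. If (2) diverges, no computable estimator gains $\{\varepsilon_n\}$ at any such point.*

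Corollary 2 is proved in Appendix B.

### 3.1 The Role of Dimension

This subsection explains informally where $p_d$ comes from. Measure distances in units of $n^{-1/2}$. An estimator can gain $\varepsilon$ on most of the parameter space by giving up small holes and pushing its estimates away from them. The gain is the number of holes per unit volume times the capacity of one hole. At the relevant spacing, this capacity is of order

$$
\kappa(\varepsilon):=\begin{cases}\sqrt\varepsilon,&d=1,\\1/\ln(1/\varepsilon),&d=2,\\1/3,&d\ge3.\end{cases}
$$

Thus $\varepsilon/\kappa$ holes are needed per unit volume.

Under Gaussian noise, a hole of radius $r<1$ has an effect of size about $\exp(-c/r^2)$. The holes can therefore be shrunk to radius $(\ln(1/\kappa))^{-1/2}$ without losing capacity, and no further. They then occupy a fraction of space of order

$$
\frac{\varepsilon}{\kappa(\varepsilon)}\left(\ln\frac1{\kappa(\varepsilon)}\right)^{-d/2}\asymp p_d(\varepsilon). \tag{4}
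$$

A new family of holes is needed each time $n$ is quadrupled, and the Borel–Cantelli lemma leads to (2).

The proofs use only the definition of $\kappa$ and the elementary relation (4). From now on, $c$ and $C$ are positive constants that may change from line to line and depend only on $d$ and an eigenvalue bound $\lambda$. We write $\varphi$ for the standard normal density, and $J(f):=\int|\nabla f|^2/f$.

### 3.2 Proof of Theorem 1(a)

Fix a nonempty compact $S\subseteq\Theta$ on which the eigenvalues of $I$ and $W$ lie in $[1/\lambda,\lambda]$. Lemmas 1, 3 and 4 share the following hypothesis:

$$
n=4^k,\qquad k^{-3}\le\varepsilon\le1/16,\qquad \Gamma_n(T,\theta)\ge\varepsilon\ \text{ for all }\theta\in S. \tag{5}
$$

Here $k$ exceeds a threshold that depends only on $S$, $\lambda$, the model and the loss. Put $S':=\sqrt\lambda\,S$ and $F:=2^kS'$.

The first lemma removes the statistical model from the problem.

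LEMMA 1. *Under (5), every nonzero finite measure $\mu$ on $F$ whose support has diameter at most $k^3$ satisfies $J(\mu*\varphi)\ge c\varepsilon\mu(F)$.*

PROOF. By homogeneity we may assume $\mu(F)=1$. Let $\pi$ be the image of $\mu$ under division by $\sqrt\lambda$, and regard it as a prior for $t=\sqrt n\,\theta$. Call a quantity *negligible* if it is $O(n^{-\gamma'})$ for some $\gamma'>0$, uniformly in $\mu$ and $\theta$. Multiplication by a power of $k$ preserves negligibility. Let $I_0,W_0$ be the values of $I,W$ at one point of the prior's support. Their values at the other points differ from these negligibly.

For $x\in\mathbb R^d$ define a probability measure $\pi_x$ and a number $r(x)$ by

$$
\pi_x(dt)\propto e^{-|t-x|^2_{I_0}/2}\,\pi(dt),\qquad r(x):=\min_a\int|t-a|^2_{W_0}\,\pi_x(dt).
$$

We have $r\le Ck^6$. The partial derivatives of $r$ are linear combinations of third central moments of $\pi_x$, so $|\nabla r|\le Ck^9$.

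Let $\theta$ be in the prior's support and put $x=\sqrt n\,\theta+I_0^{-1}\Delta_{n,\theta}$. On the event (1), the density of the actual posterior law of $t$ with respect to $\pi_x$ differs from 1 negligibly. On that event, the smallest posterior expected loss is therefore at least $r(x)$ minus a negligible quantity.

Take the expectation under $P_{n,\theta}$. By the Wasserstein bound and the bounds on $r$, we may replace $I_0^{-1}\Delta_{n,\theta}$ by $Z\sim N(0,I_0^{-1})$ at negligible cost. Integrating over the prior and using (5), we obtain

$$
\int\mathbb E\,r(t+Z)\,\pi(dt)\le(1-\varepsilon)\operatorname{tr}(W_0I_0^{-1})+\text{negligible}.
$$

The left-hand side is a Bayes risk in a Gaussian location model. By Brown's identity it equals

$$
\operatorname{tr}(W_0I_0^{-1})-\int\frac{|I_0^{-1}\nabla g|^2_{W_0}}{g},
$$

where $g$ is the density of $\pi*N(0,I_0^{-1})$. Since $\varepsilon\ge k^{-3}$, we get $J(g)\ge c\varepsilon$.

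Finally, $\lambda I_0^{-1}\ge\mathrm{Id}$, and convolution does not increase Fisher information. Hence

$$
J(\mu*\varphi)\ge J\bigl(\mu*N(0,\lambda I_0^{-1})\bigr)=J(g)/\lambda.\qquad\square
$$

To apply Lemma 1 we need measures on the irregular set $F$ that imitate smooth priors. For $i=0,1,\ldots$, let $U_i$ be the set of points $y$ such that $\operatorname{dist}(y,F)\le2$ and the closed ball of radius $2^{i+1}$ around $y$ contains a point at distance at least $2^{-i}$ from $F$. Then $U_0\subseteq U_1\subseteq\cdots$. The next lemma, proved in Appendix A, says that the imitation is extremely accurate outside $U_i$ when $i$ is large.

LEMMA 2. *There are a centered Gaussian density $\psi$ and constants $c_0,C>0$, depending only on $d$, with the following property. Let $F$ be compact and let $l\ge0$ be an integer. For each $y$ with $\operatorname{dist}(y,F)\le2$ one can choose, measurably in $y$, a probability measure $\nu_y$ on $\{t\in F:|t-y|\le2^{l+1}\}$ such that $f_y:=\nu_y*\varphi$ and $\psi_y:=\psi(\cdot-y)$ satisfy*

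$$
\int\frac{\psi_y^2}{f_y}\le C,\qquad
\int\frac{|\nabla(f_y-\psi_y)|^2}{f_y}\le Ce^{-c_04^l}+C\sum_{i\ge0}e^{-c_04^i}\mathbf 1_{U_i}(y). \tag{6}
$$

LEMMA 3. *Under (5), every Lipschitz function $u$ that vanishes where $\operatorname{dist}(\cdot,F)\ge2$ satisfies*

$$
c\varepsilon\int u^2\le\int|\nabla u|^2+\sum_{i\ge0}e^{-c_04^i}\int_{U_i}u^2. \tag{7}
$$

PROOF. First let $u\ne0$ have support of diameter at most $2k^2$. Apply Lemma 2 with $k/2<2^l\le k$, and put $\mu:=\int u(y)^2\nu_y\,dy$. This measure has mass $\int u^2$, and its support has diameter at most $2k^2+4k\le k^3$. For $f:=\mu*\varphi=\int u(y)^2f_y\,dy$, integration by parts in $y$ gives

$$
\nabla f=\int u(y)^2\,\nabla(f_y-\psi_y)\,dy+2\int u(y)\nabla u(y)\,\psi_y\,dy.
$$

By the Cauchy–Schwarz inequality, at every point of $\mathbb R^d$,

$$
\frac{|\nabla f|^2}{f}\le2\int u(y)^2\frac{|\nabla(f_y-\psi_y)|^2}{f_y}\,dy+8\int|\nabla u(y)|^2\frac{\psi_y^2}{f_y}\,dy.
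$$

Integrate and use Lemma 1 and (6). The term containing $e^{-c_04^l}=o(k^{-3})$ is absorbed by the left-hand side, and (7) follows.

For general $u$, take a smooth $\zeta$ supported in the unit ball with $\int\zeta^2=1$. Apply the case already proved to $y\mapsto k^{-d}\zeta((y-z)/k^2)u(y)$ and integrate over $z\in\mathbb R^d$. The gradient term becomes at most $2\int|\nabla u|^2+Ck^{-4}\int u^2$, and the other two terms become those of (7). The additional term is absorbed because $\varepsilon\ge k^{-3}$. □

We now count the holes of $S'$. Let $\delta(x):=\operatorname{dist}(x,S')$, let $N_j$ be a maximal $2^{-j}$-separated subset of $\{\delta=2^{-j}\}$, and put

$$
b_j:=2^{-jd}\,\#N_j,\qquad V_k:=\operatorname{vol}\{\delta\le2^{-k}\}.
$$

The open balls of radius $2^{-j-2}$ around the points of $N_j$ are pairwise disjoint. This remains true across different $j$, since $3/4<2^j\delta<5/4$ on them. For $j\ge k$ they lie in $\{\delta\le2^{1-k}\}$. Therefore

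$$
\sum_{j\ge k}b_j\le CV_{k-1}\le CV_k. \tag{8}
$$

The last inequality holds because both volumes are comparable to $2^{-kd}$ times the size of a maximal $2^{-k}$-separated subset of $S'$.

Let $j(\varepsilon)$ be the least integer $j\ge0$ with $c_04^j\ge2\ln(1/\kappa(\varepsilon))$. It is a nonincreasing function of $\varepsilon$, and $4^{j(\varepsilon)}\asymp\ln(1/\kappa(\varepsilon))$.

LEMMA 4. *There is $\varepsilon_*=\varepsilon_*(d,\lambda)>0$ such that, under (5) with $\varepsilon\le\varepsilon_*$,*

$$
p_d(\varepsilon)V_k\le C\Bigl(b_{k+j(\varepsilon)}+\sum_{i\ge0}2^{-i}b_{k+i}\Bigr). \tag{9}
$$

PROOF. Write $j=j(\varepsilon)$, $\kappa=\kappa(\varepsilon)$, $\beta_i=b_{k+i}/V_k$, and

$$
V:=\operatorname{vol}\{\operatorname{dist}(\cdot,F)\le1\}=2^{kd}V_k.
$$

The set $2^kN_{k+i}$ has $2^{id}\beta_iV$ points. If $y\in U_i$, the ball of radius $2^{i+1}$ around $y$ contains both a point of $F$ and a point at distance at least $2^{-i}$ from $F$. It therefore contains a point at distance exactly $2^{-i}$ from $F$. It follows that the balls of radius $2^{i+2}$ around the points of $2^kN_{k+i}$ cover $U_i$, and so

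$$
\operatorname{vol}(U_i)\le C4^{id}\beta_iV. \tag{10}
$$

Let $\chi:=\min\{1,(2-\operatorname{dist}(\cdot,F))^+\}$. Then $\int\chi^2\ge V$ and $|\nabla\chi|\le\mathbf 1_{U_0}$ almost everywhere. If $d\ge3$, taking $u=\chi$ in (7) and using (10) gives $\varepsilon\le C\sum_i2^{-i}\beta_i$, which implies (9).

Now let $d\le2$. Put $r:=2^{j+2}$ and $R:=\varepsilon^{-1/(2d)}$. If $\varepsilon_*$ is small enough, then $r\le\sqrt R\le R/2$. Let $w_0(x)$ equal 0 for $|x|\le r$ and 1 for $|x|\ge R$. In between, interpolate linearly in $|x|$ if $d=1$ and linearly in $\ln|x|$ if $d=2$. The integral $\int|\nabla w_0|^2$ equals $2/(R-r)$ or $2\pi/\ln(R/r)$, respectively. In both cases it is at most $C\kappa$.

We claim that

$$
\frac{\varepsilon}{\kappa}\le C\Bigl(2^{jd}\beta_j+\sum_{i\ge0}2^{-i}\beta_i\Bigr). \tag{11}
$$

Consider the balls of radius $R$ around the points of $2^kN_{k+j}$. If the sum of their volumes is at least $V/2$, then

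$$
2^{jd}\beta_j\ge cR^{-d}=c\sqrt\varepsilon\ge c\varepsilon/\kappa,
$$

and (11) holds. Otherwise put

$$
u(y):=\chi(y)\min_{z\in2^kN_{k+j}}w_0(y-z).
$$

Then $\int u^2\ge V/2$. The minimum vanishes on $U_j\supseteq U_0$. Hence $\int|\nabla u|^2\le C\kappa2^{jd}\beta_jV$, and the terms with $i\le j$ in (7) are zero. For $i>j$ we have $e^{-c_04^i/2}\le\kappa$, so that $4^{id}e^{-c_04^i}\le C\kappa2^{-i}$. Now (7) and (10) give (11) in this case too.

Multiplying (11) by $2^{-jd}V_k$ and using (4) proves (9). □

PROOF OF THEOREM 1(a). Suppose that $T$ gains $\{\varepsilon_n\}$ on a set of positive measure. Then there are $N$ and a compact $S\subseteq\Theta$ of positive measure such that $\Gamma_n(T,\theta)\ge\varepsilon_n$ for all $\theta\in S$ and $n\ge N$. Choose $\lambda$ for this $S$. Replacing $\varepsilon_n$ by $\min(\varepsilon_n,\varepsilon_*)$ preserves the divergence of (2), so we may assume $\varepsilon_n\le\varepsilon_*$.

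Put $\eta_k:=\varepsilon_{4^k}$ and sum (9) over all large $k$ with $\eta_k\ge k^{-3}$. The map $k\mapsto k+j(\eta_k)$ is strictly increasing, so by (8) the right-hand sides have a finite sum. Since $V_k\ge\operatorname{vol}(S')>0$, the sum of $p_d(\eta_k)$ over these $k$ is finite.

The remaining large $k$ contribute at most $\sum_{k\ge3}p_d(k^{-3})<\infty$. Thus $\sum_kp_d(\eta_k)<\infty$. By Cauchy's condensation test, (2) converges, a contradiction. □

### 3.3 Proof of Theorem 1(b)

The estimator will be $\hat\theta_n$ plus a small periodic correction. In the next lemma, $L$ is the period, $B$ is a bandwidth, and $1/\Lambda$ plays the role of capacity.

LEMMA 5. *There are a constant $R_0=R_0(d)$ and vector fields $G(\cdot\,;\Sigma):\mathbb R^d\to\mathbb R^d$, defined for all $L,\Lambda,B\ge1$ and all positive definite $\Sigma$, with the following property. For every $\lambda$ there is $c_1=c_1(d,\lambda)>0$ such that, if*

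$$
B^2\le\max(1,c_1\ln\Lambda),\qquad \Lambda\ge L\ \text{ when }d=1,\qquad\Lambda\ge\ln L\ \text{ when }d=2, \tag{12}
$$

*then the following statements hold on the set $\Sigma\le\lambda\,\mathrm{Id}$.*

(i) *$G$ is bounded by $C\Lambda$ and is $C\Lambda$-Lipschitz in $(x,\Sigma)$.*

(ii) *If $Z\sim N(0,\Sigma)$ and $\operatorname{dist}(x,L\mathbb Z^d)\ge R_0/B$, then*

$$
\mathbb E\operatorname{div}G(x+Z;\Sigma)\le-cL^{-d}-c\Lambda^{-1}\,\mathbb E|G(x+Z;\Sigma)|^2. \tag{13}
$$

PROOF. We use the Fourier transform $\mathcal Fg(\xi)=\int g(x)e^{-\mathrm i\xi\cdot x}dx$. Fix a real radial Schwartz function $s$ with $\int s^2=1$ and $\mathcal Fs$ supported in $\{|\xi|\le1/2\}$. Put

$$
\rho:=s^2,\qquad R_0^2:=1+\int|x|^2\rho(x)\,dx,\qquad v(x):=(R_0^2-|x|^2)\rho(x).
$$

Both $\rho$ and $v$ have integral 1 and Fourier transforms supported in the unit ball. Moreover, $v(x)\le0$ for $|x|\ge R_0$.

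Define $w$ by $\mathcal Fw(\xi)=\mathcal Fv(\xi/B)\,e^{\xi^\top\Sigma\xi/2}$. It is a real Schwartz function with integral 1, and

$$
\mathbb E\,w(x+Z)=B^dv(Bx)\le0\qquad\text{for }|x|\ge R_0/B. \tag{14}
$$

Write $\langle x\rangle:=1+|x|$. Let $q$ be the probability density proportional to

$$
\bigl(L^{-d}+\Lambda^{-1}\langle x\rangle^{2-2d}+\langle x\rangle^{-d-1}\bigr)\mathbf 1_{\{|x|\le dL\}}.
$$

By (12), the normalizing constant lies between $c$ and $C$. We will write $w-q$ as the divergence of a sum of two fields.

*The first field.* Regarding $\rho$ and $q$ as functions of the radius, put

$$
H_1(x):=a(|x|)\,x,\qquad a(r):=r^{-d}\int_0^r(\rho-q)(t)\,t^{d-1}dt.
$$

Since $ra'(r)+d\,a(r)=(\rho-q)(r)$ almost everywhere, $H_1$ is $C$-Lipschitz and $\operatorname{div}H_1=\rho-q$. The functions $\rho$ and $q$ are probability densities bounded by $C$, so $|H_1(x)|\le C\langle x\rangle^{1-d}$. For $r>dL$ we have $a(r)=-r^{-d}\int_r^\infty\rho(t)t^{d-1}dt$. Hence $|H_1|+|\nabla H_1|\le C\langle x\rangle^{-d-1}$ for $|x|>dL$.

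*The second field.* The function $\Psi:=\mathcal Fw-\mathcal F\rho$ is smooth, real, even and supported in $\{|\xi|\le B\}$, and $\Psi(0)=0$. Fix a smooth radial cutoff $\chi_0$ that equals 1 on the unit ball and vanishes outside the ball of radius 2. Define the real field $H_2$ by

$$
\mathcal FH_2(\xi):=-\mathrm i\,\chi_0(\xi/B)\int_0^1(\nabla\Psi)(t\xi)\,dt.
$$

Then $\mathrm i\xi\cdot\mathcal FH_2=\Psi$, that is, $\operatorname{div}H_2=w-\rho$.

The Fourier transforms of $H_2$, $\nabla_xH_2$ and $\nabla_\Sigma H_2$ are supported in $\{|\xi|\le2B\}$. Their $\xi$-derivatives of order at most $d+1$ are bounded by $e^{CB^2}$. Fourier inversion and (12), with $c_1$ small enough, give

$$
|H_2|+|\nabla_xH_2|+|\nabla_\Sigma H_2|\le e^{CB^2}\langle x\rangle^{-d-1}\le C\sqrt\Lambda\,\langle x\rangle^{-d-1}.
$$

*Periodization.* Put

$$
G(x;\Sigma):=\sum_{z\in L\mathbb Z^d}(H_1+H_2)(x-z).
$$

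At most $C$ lattice points lie within distance $dL$ of any $x$. Together with the bounds above, this proves (i).

Let $y=x-z$, where $z$ is a lattice point nearest to $x$. Then $|y|\le\sqrt d\,L/2$, and all other lattice points are at distance at least $L/2$ from $x$. Thus $\sum_{z'\in L\mathbb Z^d}\langle x-z'\rangle^{-d-1}\le C\langle y\rangle^{-d-1}$, and

$$
|G(x;\Sigma)|\le C\langle y\rangle^{1-d}+C\sqrt\Lambda\,\langle y\rangle^{-d-1}.
$$

Consequently $L^{-d}+\Lambda^{-1}|G(x;\Sigma)|^2\le Cq(y)$. Since $q\ge0$, for almost every $x$ we have

$$
\operatorname{div}G(x;\Sigma)\le\sum_{z\in L\mathbb Z^d}w(x-z)-cL^{-d}-c\Lambda^{-1}|G(x;\Sigma)|^2.
$$

Replace $x$ by $x+Z$, take expectations, and apply (14) to each term of the sum. This proves (13). □

We can now define the estimator. Suppose that for all large $k$ we are given numbers

$$
k^{-3}\le\eta_k\le1/16,\qquad\eta_k^{1/4}\le\alpha_k\le1.
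$$

Put

$$
\Lambda_k:=\frac1{\kappa(\eta_k)},\qquad L_k:=\Bigl(\frac{\alpha_k^2}{\eta_k\Lambda_k}\Bigr)^{1/d},\qquad B_k^2:=\max(1,\alpha_k\ln\Lambda_k).
$$

Since $\eta_k\Lambda_k\le\sqrt{\eta_k}$, we have $L_k\ge1$. The conditions (12) hold whenever $\alpha_k\le c_1$. Let $G_k$ be the field of Lemma 5 with these parameters.

For $4^k\le n<4^{k+1}$ and $t\in\Theta$, put $\Sigma_n(t):=4^kn^{-1}I(t)^{-1}$. Let $g_n(x,t)$ be the projection of the vector

$$
\frac{\alpha_k}{\Lambda_k}\,W(t)^{-1}\Sigma_n(t)^{-1}G_k(x;\Sigma_n(t))
$$

onto the centered ball of radius $\sqrt{\alpha_k}$. For $t\notin\Theta$, put $g_n(x,t):=0$. Our estimator is

$$
T_n:=\hat\theta_n+2^{-k}g_n(2^k\hat\theta_n,\hat\theta_n), \tag{15}
$$

with $T_n:=\hat\theta_n$ for the finitely many remaining $n$. Its holes at stage $k$ form the set

$$
E_k:=\{\theta:\operatorname{dist}(2^k\theta,L_k\mathbb Z^d)<R_0/B_k\}.
$$

By (4), their density is at most a constant times

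$$
(B_kL_k)^{-d}\le C\alpha_k^{-2-d/2}p_d(\eta_k). \tag{16}
$$

LEMMA 6. *Let Assumption 2 hold. There is $\alpha_*=\alpha_*(d,\lambda)\in(0,1]$ with the following property. Suppose that the eigenvalues of $I$ and $W$ lie in $[1/\lambda,\lambda]$ near $\theta$, and that $\alpha_k\le\alpha_*$ and $\theta\notin E_k$ for all large $k$. Then the estimator (15) satisfies $\Gamma_n(T,\theta)\ge\eta_k$ for all large $k$ and $4^k\le n<4^{k+1}$.*

PROOF. For $t$ near $\theta$, the eigenvalues of $\Sigma_n(t)$ lie in $[1/(4\lambda),\lambda]$. Take $\alpha_*\le c_1$. By Lemma 5(i), the vector being projected has norm at most $C\alpha_k$. So for small $\alpha_*$ the projection has no effect when $t$ is near $\theta$. Using Lemma 5(i) for such $t$, and $|g_n|\le1$ for the others, we obtain

$$
|g_n(x',t)-g_n(x,\theta)|\le C_\theta(|x'-x|+|t-\theta|) \tag{17}
$$

for all $x,x',t$ and large $n$, with $C_\theta$ independent of $n$.

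Write $W=W(\theta)$, $\Sigma=\Sigma_n(\theta)$ and $x=2^k\theta$. By Assumption 2, $2^k(\hat\theta_n-\theta)$ can be coupled with $Z\sim N(0,\Sigma)$ so that their $L^2$ distance is $O(n^{-\gamma})$. We may take $\gamma\le1/2$. By (17), the $L^2$ distance between $2^k(T_n-\theta)$ and $Z+g_n(x+Z,\theta)$ is also $O(n^{-\gamma})$.

Stein's identity gives $\mathbb E\,Z^\top\Sigma^{-1}G_k(x+Z;\Sigma)=\mathbb E\operatorname{div}G_k(x+Z;\Sigma)$. Hence

$$
\mathbb E|Z+g_n(x+Z,\theta)|^2_W-\operatorname{tr}(W\Sigma)
\le\frac{2\alpha_k}{\Lambda_k}\,\mathbb E\operatorname{div}G_k(x+Z;\Sigma)+\frac{C\alpha_k^2}{\Lambda_k^2}\,\mathbb E|G_k(x+Z;\Sigma)|^2.
$$

For small $\alpha_*$, inequality (13) bounds the right-hand side by

$$
-\frac{c\alpha_k}{\Lambda_kL_k^d}=-\frac{c\eta_k}{\alpha_k}.
$$

Since $\operatorname{tr}(W\Sigma)\le C$, it follows that

$$
\Gamma_n(T,\theta)=1-\frac{\mathbb E_{n,\theta}|2^k(T_n-\theta)|_W^2}{\operatorname{tr}(W\Sigma)}\ge\frac{c\eta_k}{\alpha_k}-O(n^{-\gamma}).
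$$

Decrease $\alpha_*$ so that $c/\alpha_*\ge2$, and recall that $\eta_k\ge k^{-3}$. □

PROOF OF THEOREM 1(b). Put $\eta_k:=\max(\varepsilon_{4^k},k^{-3})$ for $k\ge3$. Then $\sum_kp_d(\eta_k)<\infty$, and in particular $\eta_k\to0$. Choose $\alpha_k\in[\eta_k^{1/4},1]$ tending to zero so slowly that

$$
\sum_k\alpha_k^{-2-d/2}p_d(\eta_k)<\infty.
$$

The period $2^{-k}L_k$ of $E_k$ tends to zero. By (16), the measures of the intersections of the $E_k$ with any fixed bounded set are summable. By the Borel–Cantelli lemma, almost every $\theta$ belongs to only finitely many $E_k$.

Since $\alpha_k\to0$, Lemma 6 applies at every such $\theta\in\Theta$. It gives $\Gamma_n(T,\theta)\ge\eta_k\ge\varepsilon_n$ for all large $n$. Finally, $\sqrt n\,|T_n-\hat\theta_n|\le2\sqrt{\alpha_k}$, which proves (3). □

### 3.4 Proof of Theorem 2

*The upper bound on $D(\varepsilon)$.* The Hausdorff dimension of a Borel set is the supremum of the dimensions of its compact subsets [16], and dimension is countably stable. So it suffices to consider a nonempty compact $S$ on which $\Gamma_n(T,\theta)\ge\varepsilon$ for all $n\ge N$.

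Put $t_k:=\sum_{l\ge k}V_l$. For large $k$, summing (9) and using (8) gives $p_d(\varepsilon)t_k\le CV_k$. Hence $t_k$ is finite and

$$
t_{k+1}=t_k-V_k\le(1-c\,p_d(\varepsilon))\,t_k.
$$

Therefore $V_k=O(e^{-ckp_d(\varepsilon)})$. The set $S'$ can be covered by $C2^{kd}V_k$ balls of radius $2^{-k}$, so the dimension of $S$ is at most $d-c\,p_d(\varepsilon)$.

*The lower bound on $D(\varepsilon)$.* Let $\varepsilon\le\alpha_*^4$, and use (15) with $\eta_k=\varepsilon$ and $\alpha_k=\alpha_*$. Then $L_k=L$ and $B_k=B$ do not depend on $k$. Put $\sigma:=R_0/(BL)$, so that $\sigma^d\le Cp_d(\varepsilon)$ by (16). By Lemma 6, the estimator gains $\varepsilon$ at $\theta=Lx\in\Theta$ whenever

$$
\operatorname{dist}(2^kx,\mathbb Z^d)\ge\sigma\quad\text{for all large }k. \tag{18}
$$

Choose $m$ with $2^{-m-1}<\sigma\le2^{-m}$. It is large when $\varepsilon_*$ is small.

Write the binary expansion of $x\in[0,1]^d$ as a sequence of symbols from the alphabet $\{0,1\}^d$, whose size is $b:=2^d$. Let $X$ consist of the points having an expansion with no $m$ consecutive equal symbols. For $x\in X$ and any $k$, some coordinate has both a 0 and a 1 among its digits $k+1,\ldots,k+m$. That coordinate of $2^kx$ is at distance at least $2^{-m}$ from the integers. Thus (18) holds on $X$.

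It also holds on every copy $2^{-l}(X+z)$ with $z\in\mathbb Z^d$ and $l\ge0$, and one of these copies lies in $\Theta/L$. It remains to bound the dimension of $X$ from below.

For large $m$, the equation $by-1=(b-1)y^m$ has a root $y$ between $1/b$ and $(1+2b^{1-m})/b$, as one sees by comparing the two sides at these endpoints. This root satisfies $\sum_{l=1}^{m-1}(b-1)y^l=1$.

Generate a random point of $X$ run by run. Each run has length $l\in\{1,\ldots,m-1\}$ with probability $(b-1)y^l$, and the next symbol is uniform among the other $b-1$ symbols. A completed run of length $l$ followed by a specified symbol has conditional probability $y^l$. Hence each initial word of length $k$ has probability at most $y^{k-m}$. By the mass distribution principle, the dimension of $X$ is at least

$$
\log_2(1/y)\ge d-Cb^{-m}\ge d-C\sigma^d\ge d-Cp_d(\varepsilon).\qquad\square
$$

## 4. REGULARITY CONDITIONS

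In the Gaussian location model with known covariance, Assumptions 1 and 2 hold with no error terms. This section checks them under conditions of the classical type, without trying to make those conditions minimal.

LEMMA 7. *Let $\Theta$ be bounded and convex. Let the observations be independent with a positive density $f_\theta$ that is three times continuously differentiable in $\theta$ near the closure $\overline\Theta$. Suppose that on $\overline\Theta$:*

- *distinct parameter points give distinct distributions;*
- *the derivatives of $\ln f_\theta(x)$ of orders 1, 2 and 3 are bounded by a function $M(x)$ with $\sup_\theta\mathbb E_\theta M^r<\infty$ for every $r>0$;*
- *$\nabla\ln f_\theta$ has mean zero and covariance $I(\theta)=-\mathbb E_\theta\nabla^2\ln f_\theta$, where $I$ is positive definite and Lipschitz.*

*Then Assumptions 1 and 2 hold, with $\hat\theta_n$ a measurable maximizer of the likelihood over $\overline\Theta$.*

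PROOF. Put $\ell_n(t):=n^{-1}\sum_i\ln(f_t/f_\theta)(X_i)$ and $\Delta:=\sqrt n\,\nabla\ell_n(\theta)$, and let $Z\sim N(0,I(\theta))$. Lindeberg's replacement argument gives

$$
|\mathbb Eg(\Delta)-\mathbb Eg(Z)|=O(n^{-1/2})\sup|\nabla^3g|,
$$

uniformly in $\theta$. Smooth a 1-Lipschitz function at scale $n^{-1/6}$ and apply Kantorovich–Rubinstein duality. This yields a coupling with $\mathbb E|\Delta-Z|=O(n^{-1/6})$. Third moments are bounded, so

$$
\mathbb E|\Delta-Z|^2\le(\mathbb E|\Delta-Z|)^{1/2}(\mathbb E|\Delta-Z|^3)^{1/2}=O(n^{-1/12}).
$$

By the Marcinkiewicz–Zygmund and Markov inequalities, outside an event of probability $O(n^{-3})$ we have, uniformly in $\theta$,

$$
|\Delta|\le n^{0.05},\qquad\|\nabla^2\ell_n(\theta)+I(\theta)\|\le n^{-0.4},\qquad n^{-1}\sum_iM(X_i)=O(1).
$$

Taylor's formula then bounds the left-hand side of (1) by $O(n^{-0.4}|h|^2+n^{-1/2}|h|^3)$. This proves Assumption 1 with $\gamma=1/25$.

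Now fix $\theta\in\Theta$. Apply the same moment inequalities on a grid of mesh $1/n$ and use the Lipschitz bound supplied by $M$. Outside another event of probability $O(n^{-3})$, we obtain

$$
\sup_{t\in\overline\Theta}|\ell_n(t)-\mathbb E_\theta\ell_n(t)|\le n^{-0.4}.
$$

Identifiability, compactness and positivity of $I(\theta)$ give $\mathbb E_\theta\ell_n(t)\le-c_\theta|t-\theta|^2$ for some $c_\theta>0$. Thus $|\hat\theta_n-\theta|=O(n^{-0.2})$ outside the exceptional events. In particular $\hat\theta_n$ is interior for large $n$, and the likelihood equation gives

$$
\Delta=\bigl(I(\theta)+O(n^{-0.2})\bigr)\sqrt n(\hat\theta_n-\theta).
$$

Hence $\sqrt n(\hat\theta_n-\theta)-I(\theta)^{-1}\Delta=O(n^{-0.15})$ there. The exceptional events contribute $O(n^{-3/2})$ to the second moment of this difference, because $\Theta$ and $\mathbb E|\Delta|^4$ are bounded. Assumption 2 follows. □

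The proof of Assumption 1 is local. It therefore also covers every regular minimal exponential family on its whole mean-value parameter space. In such a family the sample mean of the sufficient statistic equals $\theta+n^{-1/2}I(\theta)^{-1}\Delta$, so Assumption 2 holds as well.

## 5. CONCLUSION

When all estimators compete and null sets are ignored, maximum likelihood is optimal only up to a logarithmically small relative error. Theorem 1 identifies exactly which monotone errors can occur. The improved estimator (15) is not offered for practical use: at each sample size it gives up a set of small holes, and the statistician does not know when the true parameter point has left the holes for good. Its existence shows that the classical second-order theory has no unrestricted almost-everywhere version analogous to Le Cam's first-order theorem.

Several questions remain open. We have treated only quadratic losses, and the radius of the holes in Section 3.1 suggests that other losses may lead to other series in dimensions one and two. We have not considered nonmonotone gains. Finally, Theorem 2 does not say whether $(d-D(\varepsilon))/p_d(\varepsilon)$ has a limit as $\varepsilon\to0$.

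## APPENDIX A: PROOF OF LEMMA 2

We use two classical facts of weighted approximation, Freud's Markov–Bernstein inequality and the restricted range inequality (see [13]). There are absolute constants $c,C>0$ such that every real polynomial $P$ on $\mathbb R$ of degree at most $m$, where $m\ge1$, satisfies

$$
\int|P'|\varphi\le C\sqrt m\int|P|\varphi,\qquad
\int_{|x|>C\sqrt m}|P|\varphi\le e^{-cm}\int|P|\varphi. \tag{19}
$$

The second inequality, applied to $xP(x)$, gives $\int|xP|\varphi\le C\sqrt m\int|P|\varphi$. Therefore

$$
\int|(P\varphi)'|\le C\sqrt m\int|P|\varphi. \tag{20}
$$

LEMMA 8. *There is $A=A(d)\ge\sqrt{d+2}$ with the following property. Let $m\ge1$ be an integer and let $F\subseteq\mathbb R^d$ be closed, with $\operatorname{dist}(x,F)\le1/(A\sqrt m)$ whenever $|x|\le A\sqrt m$. Then some probability measure on $\{t\in F:|t|\le A\sqrt m\}$ has the same moments as $N(0,\mathrm{Id})$ up to total degree $m$.*

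PROOF. Let $P$ be a real polynomial on $\mathbb R^d$ of degree at most $m$, and put $H:=P\varphi$. Apply the second inequality of (19) in each coordinate, with $m$ replaced by a large multiple of $m$. This gives $b=b(d)\ge1$ such that the integral of $|H|$ outside $K:=[-b\sqrt m,b\sqrt m]^d$ is at most $\|H\|_1/4$.

Divide $K$ into equal closed cubes $Q$ of side $h\in[a/(2\sqrt m),a/\sqrt m]$, where $a=a(d)\in(0,1)$ is chosen below. If $A\ge\max(b\sqrt d,4/a)$, each $Q$ contains a point $x_Q\in F$, and $|x_Q|\le A\sqrt m$. These points do not depend on $P$.

Suppose that $P(x_Q)\ge0$ for every $Q$. On an interval, a function equals its average plus the integral of its derivative against a kernel bounded by 1. Applying this in each coordinate gives, for $x\in Q$,

$$
\Bigl|H(x)-h^{-d}\int_QH\Bigr|\le\sum_{0\ne\beta\in\{0,1\}^d}h^{|\beta|-d}\int_Q|\partial^\beta H|.
$$

Since $H(x_Q)\ge0$, the negative part $H^-$ is bounded on $Q$ by twice the right-hand side. Applying (20) coordinate by coordinate gives $\|\partial^\beta H\|_1\le(C\sqrt m)^{|\beta|}\|H\|_1$. Hence, for small enough $a$,

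$$
\int_KH^-\le2\bigl((1+Ca)^d-1\bigr)\|H\|_1\le\|H\|_1/4.
$$

It follows that $\int P\varphi=\|H\|_1-2\int H^-\ge0$.

Thus every polynomial of degree at most $m$ that is nonnegative at all the $x_Q$ has a nonnegative Gaussian integral. By the separating hyperplane theorem, the vector of Gaussian moments lies in the convex hull of the moment vectors of the points $x_Q$. □

PROOF OF LEMMA 2. Put $\tau:=1/(4A)$, and let $\psi$ be the density of $N(0,(1+\tau^2)\mathrm{Id})$. For the estimates we may translate $y$ to the origin.

A point mass at any $t\in F$ with $|t|\le2$ makes both integrals in (6) at most $C$, because $1+\tau^2<2$. Call this the default choice.

Suppose that $y\notin U_i$ for some $i\le l$, and take the largest such $i$. Put $m:=\lfloor4^i/(16A^4)\rfloor$. If $m\ge2$, the hypothesis of Lemma 8 holds for $F/\tau$. We obtain a probability measure $\nu$ on $F$ that has the moments of $N(0,\tau^2\mathrm{Id})$ up to degree $m$ and is supported in the ball of radius $\sqrt m/4\le2^{l+1}$.

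For $f:=\nu*\varphi$, Jensen's inequality and the first two moments give

$$
f(x)=\varphi(x)\int e^{x\cdot t-|t|^2/2}\,\nu(dt)\ge e^{-d\tau^2/2}\varphi(x).
$$

In particular, $\int\psi^2/f\le C$.

Let $\delta_\beta$ be the difference between the moments of $\nu$ and $N(0,\tau^2\mathrm{Id})$ with multi-index $\beta$. In terms of Hermite polynomials,

$$
f-\psi=\varphi\sum_\beta\frac{\delta_\beta}{\beta!}\mathrm{He}_\beta.
$$

The relations $\partial_r(\varphi\mathrm{He}_\beta)=-\varphi\mathrm{He}_{\beta+e_r}$ and $\int\mathrm{He}_\beta^2\varphi=\beta!$, together with orthogonality, give

$$
\int\frac{|\nabla(f-\psi)|^2}{\varphi}=\sum_{j>m}(j+d)\sum_{|\beta|=j}\frac{\delta_\beta^2}{\beta!}. \tag{21}
$$

For $j>m$, both measures satisfy $\mathbb E|t|^{2j}\le(j/16)^j$. For $\nu$ this follows from the bound on its support. For the Gaussian measure it follows from

$$
\mathbb E|t|^{2j}=\tau^{2j}\,d(d+2)\cdots(d+2j-2)\le\bigl(\tau^2(d+2)j\bigr)^j.
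$$

Hence, for either measure,

$$
\sum_{|\beta|=j}\frac{(\mathbb E\,t^\beta)^2}{\beta!}\le\frac{\mathbb E|t|^{2j}}{j!}\le(e/16)^j.
$$

So (21) is at most $C2^{-m}$. The second integral in (6) is then at most $Ce^{-c_04^{i+1}}$ for a suitable $c_0=c_0(d)$. If $m<2$, then $i$ is bounded, and the default choice satisfies the same bound.

By the maximality of $i$, either $i=l$ or $y\in U_{i+1}$. In both cases (6) follows. If there is no such $i$, then $y\in U_0$, and the default choice satisfies (6).

It remains to check measurability. There are finitely many cases, each holding on a Borel set of $y$. In each case the admissible pairs $(y,\nu)$ are described by closed conditions on the support and the moments of $\nu$, and the probability measures on $F$ form a compact metric space. The Kuratowski–Ryll-Nardzewski selection theorem provides a measurable choice. □

## APPENDIX B: COMPUTABILITY

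We call an estimator in the Gaussian model *computable* if an algorithm, given $n$ and arbitrarily accurate approximations to the observations, produces $T_n$ to any prescribed accuracy. These are the computably continuous estimators of [22].

We need two standard properties of a Martin-Löf random point of $\mathbb R^d$ (see [6]). First, it belongs to no effectively closed null set. Second, it passes every Solovay test: it belongs to only finitely many members of any uniformly effectively open sequence of sets whose measures, within each bounded cube, are summable.

PROOF OF COROLLARY 2. Suppose that (2) diverges and $T$ is computable. The risk of $T_n$ is the increasing limit of integrals of a nonnegative computable function over growing cubes. It is therefore lower semicomputable in $\theta$, uniformly in $n$. Thus each set

$$
\{\theta:\Gamma_n(T,\theta)\ge\varepsilon_n\text{ for all }n\ge N\}
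$$

is effectively closed. It is null by Theorem 1(a), so it contains no random point.

Suppose that (2) converges. In the Gaussian model we can take $\lambda=1$ everywhere. Use (15) for large $k$, with $\hat\theta_n$ the sample mean, $\eta_k=\max(\varepsilon_{4^k},k^{-3})$, and $\alpha_k$ equal to a fixed positive rational not exceeding $\alpha_*$.

In Lemma 5, take $\mathcal Fs$ and $\chi_0$ to be standard explicit smooth bump functions. Then $H_1$ and $H_2$ are given by computable integrals over bounded regions, and the lattice sum has an effective tail bound. So $T$ is computable.

The sets $E_k$ are uniformly effectively open, and by (16) their measures are summable within each bounded cube. A random point therefore lies in only finitely many of them. By Lemma 6, $T$ gains $\{\varepsilon_n\}$ at that point. □
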